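\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{nt}{Remark}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cons}{Corollary}
\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\eop}{\begin{flushright}\fbox{}\end{flushright}}
\newcommand{\oo}{{\cal O}}
\newcommand{\M}{{\cal M}}
\newcommand{\cc}{{\cal C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\gM}{{\mathfrak M}}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

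\begin{document}
\title{Skeleta of regular schemes and reciprocity laws in mixed characteristic.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $X$ be a regular scheme of dimension $n$ with a simple normal crossings (snc) divisor $D$. Let $y$ be a point where $n$ components $D_1,\dots,D_n$ meet. They determine a flag through $y$, and hence an $n$-dimensional local field. Functions $g_1,\dots,g_n$ that are invertible outside $D$ have the symbol
$$
\nu_y(g_1,\dots,g_n)=\det(\ord_{D_i}g_j).
$$
For $n=2$ this is Parshin's symbol from the intersection theory of surfaces \cite{Pa}. Osipov \cite{Os} identified it with a commutator in a central extension. From this he derived its reciprocity laws around a point and along a projective curve.

Every blow-up creates new flags and new reciprocity laws. One wants to know whether the solutions of these laws depend on the model, and whether new solutions can be hidden over a regular point. These are questions about the topology of the space $X^\beth$ of real valuations with a centre on $X$. The monomial valuations at $y$ form an $n$-dimensional cone, $\nu_y$ is the Jacobian of $(-\log|g_j|)$ on it, and the laws say that the resulting chain is a cycle. Over a perfect field the questions are answered by Thuillier's theorem \cite{Th}: $X^\beth$ retracts by deformation onto its skeleton, the union of the cones of monomial valuations.

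We prove this for arithmetic schemes, with no condition on ramification.

{\em Let $X$ be a regular separated scheme of finite type over $\Z$, with an snc divisor $D$. Then $X^\beth$ has a canonical strong deformation retraction onto its skeleton. In particular, $X^\beth$ is contractible if $X$ is connected.}

This is Theorem~\ref{te2}. It rests on Theorem~\ref{te1}, which gives the same homotopy along the closed fibre of a regular scheme over any complete local ring of residue characteristic $p$. We draw two consequences (Theorems~\ref{te3}, \ref{te4} and~\ref{te5}).

{\em Let $X$ be a regular flat projective scheme over a complete discrete valuation ring of residue characteristic $p$, with an arbitrary special fibre. Then the Berkovich spaces of its generic and special fibres are homotopy equivalent.}

{\em The space of normalized valuations centred at the maximal ideal of a regular local ring of residue characteristic $p$ is contractible. In every dimension, the solutions of the reciprocity laws on a resolution of a divisor in such a ring are determined by the divisor alone.}

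The known retractions move a point by a small ball in a torus that acts in local coordinates. They need some form of smoothness over a base, and a ring like $\Z_p[[u,v,w]]/(p-f(u,v,w))$ need not have it. We move a point together with the valued field over which it is defined. We call two points close if their fields have the same tilt, the truncated valuation rings coincide, and the points agree on this truncation. This supplies the missing direction, in which $p$ itself varies. On a regular scheme the resulting balls have a unique maximal valuation, and growing the radius gives the homotopy.

Berkovich \cite{Be} constructed the retraction for poly-stable formal schemes. Nicaise and Xu \cite{NX} deduced it from \cite{Th} for snc models over an algebraic curve in characteristic zero. Musta\c t\u a and Nicaise \cite{MN} defined the skeleton of every snc model. The retraction for snc models over any complete discrete valuation ring, which in residue characteristic $p$ is item~1 of our Theorem~\ref{te3}, is stated in the survey \cite[Theorem 2.4.9]{Ni}. The proof of the general case is deferred there to a later publication, and we know of no published one. Hrushovski and Loeser \cite{HL} retract every quasi-projective variety onto some finite complex, but do not identify it in terms of a given model. The comparison of the two fibres is a homotopical analogue of a conjecture of Kato \cite{Ka}, which Kerz and Saito \cite{KS} proved for finite coefficients prime to $p$.

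Our notion of closeness comes from the close local fields of Krasner and Deligne \cite{De}. Our charts are modelled on the Breuil--Kisin presentation of a regular ring. The closest precedent for the method is Kedlaya's retraction of the Berkovich space of a ring of Witt vectors \cite{Ke}.

\section{Valuations, Witt vectors and charts.}

\subsection{Skeleta.}\label{sk}

All schemes are Noetherian and separated. A {\em seminorm} on a ring $R$ is a multiplicative map $x:R\to[0,1]$ with $x(0)=0$, $x(1)=1$ and $x(a+b)\le\max(x(a),x(b))$. With pointwise convergence the seminorms form a compact Hausdorff space $\M(R)$. The {\em centre} of $x$ is the prime ideal $c(x)=\{f:x(f)<1\}$, and $x$ extends uniquely to the local ring at $c(x)$. For an ideal $J$ we put $x(J)=\max_{f\in J}x(f)$.

For a scheme $X$, the spaces $\M(R)$ of a finite affine covering glue along closed subsets to a compact Hausdorff space $X^\beth$. The {\em tube} of a closed subset $Z\subset X$ is the open set $\tube Z=\{x:c(x)\in Z\}$.

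Let $X$ be regular and let $D$ be an snc divisor, possibly empty. A {\em stratum} is a connected component of $X$ or of an intersection of components of $D$. Let $x$ have centre $z$. Let $s_1,\dots,s_r$ be local equations of the components through $z$, and put $\alpha_i=x(s_i)$. For $f\in\oo_{X,z}$ we put
\begin{equation}\label{rho}
\rho_x(f)=\inf\Bigl\{\max_m\alpha^m\ :\ f=\sum_m c_ms^m,\ c_m\in\oo_{X,z}\Bigr\},
\end{equation}
where the sums are finite. Every seminorm on $\oo_{X,z}$ that takes the values $\alpha_i$ on the $s_i$ is at most $\rho_x$.

\begin{defin}
The skeleton $\Sk(X,D)$ is the set of $x\in X^\beth$ such that $x=\rho_x$.
\end{defin}

We use its usual description (see \cite[\S3]{Th}, \cite[\S\S2.4, 3.1]{MN}). The skeleton has exactly one point for each stratum and each choice of weights $\alpha_i\in[0,1)$ on the components containing that stratum. For connected $X$, the points with all $\alpha_i>0$ form the cone over the dual complex $\Delta(D)$, with coordinates $-\log\alpha_i$.

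\subsection{Witt vectors.}

A {\em test field} is a complete algebraically closed non-archimedean field $C$ with $|C^*|=\R_{>0}$. We denote its valuation ring by $\oo_C$ and its residue field by $\kappa_C$.

Let $C$ have characteristic $p$ and put $W=W(\oo_C)$. This local ring is complete for the ideal $(p,[\varpi])$, for any $\varpi$ with $0<|\varpi|<1$. An element $\xi=\sum[\xi_j]p^j$ is {\em primitive} if $|\xi_0|<1$ and $|\xi_1|=1$. We use the following facts (see \cite[ch.~2]{FF}, \cite[\S1]{Ke2}, \cite[\S3]{Sc}).

\begin{itemize}
\item[(W1)] For primitive $\xi$, the ring $W/(\xi)$ is the valuation ring of a test field $L$. Each of its elements is the class of some $[a]$, and its norm is then $|a|$. The norm of $p$ is $|\xi_0|$.
\item[(W2)] Every test field $L$ of residue characteristic $p$ arises in this way from its tilt $C=L^\flat$, compatibly with isometric embeddings.
\item[(W3)] A primitive multiple of a primitive element $\xi$ generates $(\xi)$. The ideals $(\xi)$ and $([a])$ are closed.
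\end{itemize}

We write $|h|_\xi$ for the norm of the class of $h\in W$. For primitive $\xi,\xi'$ and $b\in\oo_C$,
\begin{equation}\label{trunc}
(\xi,[b])=(\xi',[b])\quad\Longrightarrow\quad \max(|h|_\xi,|b|)=\max(|h|_{\xi'},|b|).
\end{equation}
Indeed, both sides equal the least $|c|\ge|b|$ such that $h\in(\xi,[c])$.

\subsection{Charts.}

Until the end of Section~\ref{con}, $\Lambda$ is a complete Noetherian local ring with residue field $k$ of characteristic $p>0$. The scheme $X$ is regular and of finite type over $\Lambda$, its closed fibre is $X_0$, and $D$ is an snc divisor on $X$.

\begin{defin}
A chart at $z\in X_0$ consists of an affine neighbourhood $\Spec R$ of $z$, a presentation $R=A/(\theta)$, a finitely generated ideal $\ga\ni p$ of $A$ that cuts out $X_0$, and a family of coordinates $(T_\lambda)_{\lambda\in I}$ in $A$ that includes $T_1,\dots,T_d$. We require the following.
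\begin{itemize}
\item[\rm(C1)] $T_1,\dots,T_d$ are regular parameters at $z$. The components of $D$ that meet $\Spec R$ are given there by $T_1,\dots,T_r$.
\item[\rm(C2)] $A$ is formally \'etale over $\Z[T_\lambda]$ for the $\ga$-adic topology.
\item[\rm(C3)] Suppose that $\psi:A\to W(\oo_C)$ maps every $T_\lambda$ to a Teichm\"uller element, and maps $\ga$ and $\theta$ into the maximal ideal. Then $\psi(\theta)$ is primitive.
\end{itemize}
\end{defin}

We use (C2) in two ways. Let $B$ be a ring with an ideal $\gb$, and consider only homomorphisms that take $\ga$ into the radical of $\gb$.

{\em Uniqueness.} If $B$ is $\gb$-adically separated, two homomorphisms $A\to B$ are equal if they agree modulo $\gb$ and on the coordinates.

{\em Lifting.} If $B$ is complete and $\gn\subset\gb$ is a closed ideal, a homomorphism $A\to B/\gn$ lifts to $B$, with any prescribed lifts of the images of the coordinates.

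Both follow by applying (C2) to the rings $B/\gb^n$.

\begin{lemma}
There is a chart at every $z\in X_0$.
\end{lemma}
\proof
Write $\Lambda$ as a quotient of $\oo[[u_1,\dots,u_e]]$, where $\oo$ is a Cohen ring of $k$. Choose a neighbourhood $\Spec R'$ and elements $T_j\in R'$ as in (C1). Choose a surjection
$$
A'=\oo[[u_1,\dots,u_e]][U_1,\dots,U_m,T_1,\dots,T_d]\longrightarrow R'
$$
with kernel $J$, and put $\ga=(p,u_1,\dots,u_e)$. Lifts of a $p$-basis of $k$, together with all $u_i,U_i,T_j$, are coordinates that satisfy (C2) for $A'$ \cite[Theorems 26.8, 28.10]{Ma}. Below we localize $A'$ freely at elements outside the prime $\gM$ that lies over $z$. We take $\gM/\gM^2$ in the local ring at $\gM$.

Since $p$ vanishes at $z$, the ideal $J$ contains an element
$$\theta=p-\sum_{j\le d}b_jT_j .$$
The elements $p,T_1,\dots,T_d$ are independent in $\gM/\gM^2$, so $\theta\notin\gM^2$. As $X$ is regular, $J$ has generators $\theta,\theta_1,\dots,\theta_c$ which together with $T_1,\dots,T_d$ form a basis of $\gM/\gM^2$. Then $p,T_1,\dots,T_d,\theta_1,\dots,\theta_c$ is also a basis.

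The field $\kappa(z)$ is separable over ${\mathbb F}_p$. Hence $\gM/(\gM^2+(p))$ embeds into $\Omega_{A'/(p,\ga^2)}\otimes\kappa(z)$ \cite[Theorem 25.2]{Ma}, and the $dT_\lambda$ are a basis of this space. So there are $c$ coordinates, different from $T_1,\dots,T_d$, with respect to which the Jacobian of $\theta_1,\dots,\theta_c$ is non-zero at $z$. Invert this Jacobian, put $A=A'/(\theta_1,\dots,\theta_c)$, and discard these $c$ coordinates. Across a square-zero extension, the equations $\theta_i=0$ determine the lifts of the discarded coordinates uniquely. Thus (C2) holds for $A$.

By (C2) there is a homomorphism $\sigma:A\to W_2(A/\ga)$ that lifts the projection and takes $T_\lambda$ to $[T_\lambda]$. Write $\sigma(\theta)=(\theta,\delta)$. In $W_2(\kappa(z))$ the elements $T_1,\dots,T_d$ go to $0$, so $\theta$ goes to $p=(0,1)$. Therefore we may invert a lift of $\delta$. For $\psi$ as in (C3), uniqueness shows that $A\to W_2(\kappa_C)$ factors through $\sigma$. So $\theta$ goes to $(0,\hbox{unit})$, which means that $\psi(\theta)$ is primitive.
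\eop

\section{Construction of the homotopy.}\label{con}

\subsection{Close points.}

Let $C$ be a test field of characteristic $p$ and put $W=W(\oo_C)$. A {\em $C$-point} is a pair $P=(\xi,\varphi)$. Here $\xi$ is primitive and is taken up to a unit, and $\varphi:\Spec W/(\xi)\to X$ maps the closed point to $X_0$. It defines a seminorm $|P|\in\tube{X_0}$. By (W2), every element of $\tube{X_0}$ is obtained in this way. A $C$-point gives a $C'$-point with the same seminorm for every test field $C'\supset C$.

\begin{defin}\label{close}
Let $0<t<1$, and let $\tau\in C$ have norm $t$. A $C$-point $P'=(\xi',\varphi')$ is $t$-close to $P=(\xi,\varphi)$ if
\begin{enumerate}
\item the ideals $(\xi,[\tau])$ and $(\xi',[\tau])$ are equal to the same ideal $\gn$,
\item $\varphi$ and $\varphi'$ agree on $\Spec W/\gn$,
\item whenever $s$ is a local equation of a component of $D$ at the centre and $\varphi(s)=[a]$, we have $\varphi'(s)\in[a](1+\gn)$.
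\end{enumerate}
\end{defin}

The last condition does not depend on the choice of $a$ or $s$. Indeed, if $[a]\equiv[a\epsilon]$ modulo $\xi$ and $a\ne0$, then $[\epsilon]\in1+\gn$. And if $v$ is a unit at the centre with $\varphi(v)=[b]$, then $\varphi'(v)\in[b](1+\gn)$ by the second condition.

\begin{defin}
For $x\in\tube{X_0}$ and $f\in\oo_{X,c(x)}$ we put
$$
x_t(f)=\sup|P'|(f).
$$
The supremum is over all $C$, all $C$-points $P$ with $|P|=x$, and all $P'$ that are $t$-close to $P$. We put $x_0=x$.
\end{defin}

This definition involves no choices. The function $x_t$ increases with $t$. From (\ref{trunc}) and the third condition we get
\begin{equation}\label{basic}
\max(x_t(f),t)=\max(x(f),t),\qquad x_t(s)=x(s),\qquad x\le x_t\le\rho_x .
\end{equation}

\subsection{Coordinates on a ball.}

Fix a chart and a $C$-point $P=(\xi,\varphi)$ whose centre lies in $\Spec R$. Choose $a_\lambda\in\oo_C$ with $\varphi(T_\lambda)=[a_\lambda]$. Lift $\varphi$ to $\psi:A\to W$ with $\psi(T_\lambda)=[a_\lambda]$. By (C3) and (W3) we may take $\xi=\psi(\theta)$.

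Put $e_\lambda=[a_\lambda]$ for $\lambda\in\{1,\dots,r\}$, and $e_\lambda=1$ otherwise. For $w\in W^I$, let $\psi_w:A\to W$ be the unique homomorphism with
\begin{equation}\label{psi}
\psi_w\equiv\psi\pmod{[\tau]},\qquad \psi_w(T_\lambda)=[a_\lambda]+[\tau]e_\lambda w_\lambda .
\end{equation}
The element $\xi_w=\psi_w(\theta)$ is primitive, since it is congruent to $\xi$ modulo $[\tau]$. So $\psi_w$ defines a $C$-point $P_w=(\xi_w,\ \psi_w\bmod\xi_w)$.

\begin{lemma}\label{ball}
The $C$-points that are $t$-close to $P$ are exactly the $P_w$.
\end{lemma}
\proof
By (\ref{psi}), every $P_w$ is $t$-close to $P$. Let $(\xi',\varphi')$ be $t$-close to $P$. By Definition~\ref{close} there is $w$ such that $\varphi'(T_\lambda)=[a_\lambda]+[\tau]e_\lambda w_\lambda$ in $W/(\xi')$ for all $\lambda$. The maps $\varphi'$ and $\psi_w\bmod\xi'$ from $A$ to $W/(\xi')$ agree modulo $[\tau]$ and on the coordinates, so they are equal. Hence $\xi_w\in(\xi')$, and $(\xi_w)=(\xi')$ by (W3).
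\eop

Let $C'\supset C$ be a test field. We call $w\in W(\oo_{C'})^I$, with $w_\lambda=\sum_j[w_{\lambda j}]p^j$, {\em generic} if the residues of all the $w_{\lambda j}$ are algebraically independent over $\kappa_C$. Such a $w$ exists for a suitable $C'$.

\begin{prop}\label{gen}
If $|P|=x$ and $w$ is generic, then $x_t=|P_w|$. In particular, $x_t$ is a seminorm with centre $c(x)$.
\end{prop}
\proof
Let $C''\supset C$ be a test field, $v\in W(\oo_{C''})^I$ and $f\in A$. We first show that
\begin{equation}\label{dom}
|P_v|(f)\le|P_w|(f).
\end{equation}
It is enough to prove $|P_v|(f)\le|c|$ for every non-zero $c\in\oo_C$ with $|P_w|(f)\le|c|$.

Choose $\varpi\in\oo_C$ with $\max(t,|\xi_0|)\le|\varpi|<1$, and $n$ with $|\varpi|^n\le|c|$. Consider the perfect ring $S=\oo_C[y_{\lambda j}^{1/p^\infty}]$ and the ideal $\gb=(p,[\varpi])$ of $W(S)$. Formula (\ref{psi}), with $\sum_j[y_{\lambda j}]p^j$ in place of $w_\lambda$, defines $\Psi:A\to W(S)/\gb^n$. Choose a lift $\Xi\in\xi+[\tau]W(S)$ of $\Psi(\theta)$. Then $\gb=(\Xi,[\varpi])$, so $\gb^n\subset(\Xi,[c])$.

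The substitution $y_{\lambda j}\mapsto v_{\lambda j}$ takes $\Psi$ to $\psi_v$ modulo $\gb^n$, by uniqueness. It takes $\Xi$ to a primitive element $\Xi_v$, and $(\Xi_v,[c])=(\xi_v,[c])$. The same holds for $w$. Thus (\ref{dom}) follows once we show that
$$
W(S)/(\Xi,[b])\longrightarrow W(\oo_{C'})/(\Xi_w,[b])
$$
is injective for every non-zero $b\in\oo_C$.

If $|b|\ge|\varpi|$, this is the map $S/bS\to\oo_{C'}/b\oo_{C'}$. It is injective, because the norm of $C'$ induces the Gauss norm on $S$. Otherwise write $b=\varpi b'$, and let $h$ lie in the kernel. By the first case $h\equiv[\varpi]h'$ modulo $\Xi$ for some $h'$. The ring $W(\oo_{C'})/(\Xi_w)$ is a domain in which $[\varpi]\neq0$, so $h'$ lies in the kernel for $b'$. Induction on the least $m$ with $|\varpi|^m\le|b|$ gives $h'\in(\Xi,[b'])$. Hence $h\in(\Xi,[b])$, and (\ref{dom}) is proved.

Now let $P_1$ be any $C_1$-point with $|P_1|=x$. The valued fields of $P$ and $P_1$ both extend the completed residue field of $x$. So they embed over it into a common test field. Over the tilt $C''$ of that field the points $P$ and $P_1$ coincide, by (W2) and (W3). By Lemma~\ref{ball}, every point that is $t$-close to $P_1$ becomes some $P_v$ over $C''$. So (\ref{dom}) gives $x_t\le|P_w|$. The reverse inequality holds by definition, and the centre is given by (\ref{basic}).
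\eop

\subsection{Continuity.}\label{ult}

Given test fields $C_\iota$ and an ultrafilter on the indices, their {\em metric ultraproduct} $C$ is the ring of bounded sequences modulo the sequences with $\lim|a_\iota|=0$. It is a test field with norm $|a|=\lim|a_\iota|$, and there is a ring homomorphism $\prod\oo_{C_\iota}\to\oo_C$.

\begin{prop}\label{cont}
The map $(x,t)\mapsto x_t$ is continuous on $\tube{X_0}\times[0,1)$.
\end{prop}
\proof
Finitely many charts cover $X_0$, and the sets $\M(R)$ are closed. So we may work in one chart. Let $(x_\iota,t_\iota)$ converge to $(x,t)$ along an ultrafilter. For each $\iota$ choose a $C_\iota$-point $P_\iota$ with $|P_\iota|=x_\iota$, a lift $\psi_\iota$, an element $\tau_\iota$ of norm $t_\iota$, and a generic $w_\iota$ over a field $C'_\iota$. Let $C\subset C'$ be the metric ultraproducts, and let $\tau$ and $w$ be the limits of $\tau_\iota$ and $w_\iota$.

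The $\psi_\iota$ define a homomorphism
$$
\psi:A\longrightarrow\prod W(\oo_{C_\iota})=W\Bigl(\prod\oo_{C_\iota}\Bigr)\longrightarrow W(\oo_C),
$$
which takes the coordinates to Teichm\"uller elements. The element $\xi=\psi(\theta)$ is primitive, because $|\xi_0|=\lim x_\iota(p)=x(p)<1$ and $|\xi_1|=1$. For $f\in A$, write $\psi_\iota(f)=[c_\iota]+\xi_\iota h_\iota$ using (W1). In the limit this gives $|\psi(f)|_\xi=\lim|c_\iota|=x(f)$. So $\psi$ defines a $C$-point $P$ with $|P|=x$.

In the same way, the maps $(\psi_\iota)_{w_\iota}$ define a homomorphism that satisfies (\ref{psi}). Its seminorm is $\lim(x_\iota)_{t_\iota}$. If $t=0$, then $\tau=0$ and this homomorphism is $\psi$. If $t>0$, it is $\psi_w$. The formula for the Gauss norm of a polynomial in the $w_{\lambda j}$ passes to the limit, so $w$ is generic over $C$. By Proposition~\ref{gen} the limit is $x_t$.
\eop

\subsection{The end of the homotopy.}

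\begin{prop}\label{lim}
Let $x\in\tube{X_0}$ have centre $z$, and let $f\in\oo_{X,z}$.
\begin{enumerate}
\item We have $\lim_{t\to1}x_t(f)=\rho_x(f)$.
\item If $\rho_x(f)>0$, then $x_t(f)>0$ for all $t>0$.
\end{enumerate}
\end{prop}
\proof
By (\ref{basic}) we may assume that $\gamma=\rho_x(f)>0$. Take a chart at $z$ and a point $P$ with $|P|=x$. All the maps $\psi_w$ extend to the local ring of $A$ at $z$, and we use the same letters for lifts of elements of $\oo_{X,z}$ to that ring. Put $\gp=(T_1,\dots,T_r)$ and $\alpha_i=|a_i|$.

Only finitely many values $\alpha^m$ are at least $\gamma$, so the infimum (\ref{rho}) is attained. Thus
$$
f=G+f',\qquad G=\sum_{m\in M}c_mT^m,
$$
where $M\subset\Z_{\ge0}^r$ is finite, $\alpha^m=\gamma$ for $m\in M$, and $\rho_x(f')<\gamma$. Some coefficient $c_{m_0}$ lies outside $\gp$, since otherwise the infimum would be smaller.

Let $\ell$ be the order of $c_{m_0}$ in the regular local ring $\oo_{X,z}/\gp$, and let $\ell'$ be the largest degree of an $m\in M$. Choose $\varpi\ne0$ with $\max\alpha_i\le|\varpi|<1$. Take $t<1$ so close to $1$ that
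$$
t\ge x(\gm_z),\qquad t^{\ell+\ell'}>|\varpi|,\qquad \gamma t^{\ell+\ell'}>\rho_x(f').
$$

{\em Step 1.} Modulo $\gp+\gm_z^{\ell+1}$, the element $c_{m_0}$ is a form $F$ of degree $\ell$ in $T_{r+1},\dots,T_d$. Its reduction $\bar F$ over $\kappa(z)$ is non-zero. Choose $\eta_j\in\oo_C$ whose residues are not a zero of $\bar F$. Put $w_j=[\eta_j]-[a_j/\tau]$ for $r<j\le d$, and $w_\lambda=0$ otherwise. Then $\psi_w(T_j)=[\tau\eta_j]$ for these $j$. Also $|P_w|(\gm_z)\le t$ and $|P_w|(\gp)<t^\ell$. Therefore
\begin{equation}\label{order}
|P_w|(c_{m_0})=t^\ell .
\end{equation}

{\em Step 2.} For $m\in M$ the element $a^m/a^{m_0}$ is a unit of $\oo_C$. Consider the polynomial
$$
\Pi(u_1,\dots,u_r)=\sum_{m\in M}\psi_w(c_m)\,[a^m/a^{m_0}]\prod_i(1+[\tau]u_i)^{m_i}
$$
modulo $\xi_w$. In the variables $1+[\tau]u_i$ it has degree at most $\ell'$ and a coefficient of norm $t^\ell$. Inverting this change of variables, we see that its Gauss norm in the variables $u_i$ is at least $t^{\ell+\ell'}$. The residue field is infinite, so there is $u\in W^r$ with $|\Pi(u)|_{\xi_w}\ge t^{\ell+\ell'}$.

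Let $w'$ be obtained from $w$ by putting $w'_i=u_i$ for $i\le r$. Since $[a_i]\in([\varpi])$ for these $i$, uniqueness gives $\psi_{w'}\equiv\psi_w$ modulo $[\varpi]$. Hence $\xi_{w'}\equiv\xi_w$ modulo $[\varpi]$. Moreover $\psi_{w'}(G)=[a^{m_0}]\,\Gamma$, where $\Gamma\equiv\Pi(u)$ modulo $[\varpi]$. By (\ref{trunc}),
$$
|P_{w'}|(G)\ge\gamma t^{\ell+\ell'}>|P_{w'}|(f').
$$
So $x_t(f)\ge|P_{w'}|(f)\ge\gamma t^{\ell+\ell'}$, which proves item 1.

{\em Step 3.} Lift $\psi$ to $\Phi:A\to W[[\zeta_1,\dots,\zeta_d]]$, with $T_j\mapsto[a_j]+e_j\zeta_j$ for $j\le d$ and with the other coordinates unchanged. For any $\tau$ and any $v$ supported in $\{1,\dots,d\}$, the substitution $\zeta=[\tau]v$ takes $\Phi$ to $\psi_v$. Since $|P_{w'}|(f)>0$, the series $\Phi(f)$ is not divisible by $\Phi(\theta)$.

The constant term of $\Phi(\theta)$ is $\xi$. We subtract multiples of $\Phi(\theta)$ from $\Phi(f)$, one degree at a time, for as long as the lowest form is divisible by $\xi$. This process stops. We reach a series whose lowest form $g$, of some degree $q$, has Gauss norm $\beta>0$ modulo $\xi$.

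Choose $v\in W^d$ with $|g(v)|_\xi=\beta$. For every $t<\beta$ we have $\psi_v(f)\equiv[\tau]^q(g(v)+[\tau]h)$ modulo $\xi_v$, for some $h\in W$. By (\ref{trunc}), $|P_v|(f)=t^q\beta>0$. As $x_t$ increases with $t$, item 2 follows.
\eop

We put $x_1=\rho_x$. It is a limit of seminorms, so it is a seminorm. Its centre is the generic point $\gp$ of the smallest stratum through $z$. Every element of $\oo_{X,\gp}$ is a unit times an element of $\oo_{X,z}$, and on $\oo_{X,z}$ we have $x_1\le\rho_{x_1}\le\rho_x=x_1$. Hence $x_1\in\Sk(X,D)$.

\begin{Th}\label{te1}
Let $X$ be a regular scheme of finite type over a complete Noetherian local ring of residue characteristic $p>0$. Let $D$ be an snc divisor on $X$. The map
$$
\tube{X_0}\times[0,1]\longrightarrow X^\beth,\qquad (x,t)\mapsto x_t,
$$
is continuous, and it has the following properties.
\begin{enumerate}
\item $x_0=x$ and $x_1\in\Sk(X,D)$. If $x\in\Sk(X,D)$, then $x_t=x$ for all $t$.
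\item $x_t(s)=x(s)$ for local equations $s$ of the components of $D$, and $c(x_t)=c(x)$ for $t<1$.
\item For $t>0$ the kernel of $x_t$ equals the kernel of $x_1$.
\item The map commutes with all automorphisms of the scheme $X$ that preserve $X_0$ and $D$.
\end{enumerate}
If $Z\subset X_0$ is a union of strata, this map is a strong deformation retraction of $\tube Z$ onto $\Sk(X,D)\cap\tube Z$.
\end{Th}
\proof
Items 1--4 follow from (\ref{basic}), Proposition~\ref{lim} and the absence of choices in the definition. The last assertion follows from them. It remains to prove continuity at a point $(x,1)$. We work in an affine open set $\Spec R$ on which the components of $D$ have equations $s_i$. Let $f\in R$, and let $(x',t)$ tend to $(x,1)$.

For $t_0<1$, monotonicity and Proposition~\ref{cont} give $\liminf x'_t(f)\ge x_{t_0}(f)$. Hence $\liminf x'_t(f)\ge x_1(f)$.

Now take an expansion of $f$ as in (\ref{rho}) and clear denominators. We get $gf=\sum c_ms^m$ in $R$, with $x(g)=1$. Then
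$$
x'(g)\,x'_t(f)\le x'_t(gf)\le\max_m x'(s^m).
$$
So $\limsup x'_t(f)\le\max_m\alpha^m$. Taking the infimum over expansions gives $\limsup x'_t(f)\le x_1(f)$.
\eop

\section{Arithmetic schemes.}

Now let $X$ be regular and of finite type over $\Z$, with an snc divisor $D$. The tube of the fibre over $p$ does not change when we pass to $X\otimes\Z_p$. The function (\ref{rho}) does not change either, by faithful flatness of the local rings. So Theorem~\ref{te1} defines $x_t$, continuously, on the open set of points whose centre has positive characteristic.

Let the centre $z$ of $x$ have characteristic zero. We use Definition~\ref{close} with a test field $L$ of residue characteristic zero, with $W=\oo_L$, $\xi=\xi'=0$ and $[a]=a$. Some neighbourhood $\Spec R$ of $z$ is \'etale over $\Z[T_1,\dots,T_n]$, where $T_1,\dots,T_r$ are equations of the components of $D$ through $z$. There is a Taylor homomorphism
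$$
R\to R[[\zeta_1,\dots,\zeta_n]],\qquad f\mapsto\sum_m f_m\zeta^m,
$$
with $T_i\mapsto T_i(1+\zeta_i)$ for $i\le r$ and $T_i\mapsto T_i+\zeta_i$ for $i>r$. The $t$-close points are obtained by substituting $\zeta\in(\tau\oo_L)^n$. Thus
\begin{equation}\label{tay}
x_t(f)=\max_m x(f_m)\,t^{|m|}.
\end{equation}
This is Thuillier's homotopy on $X_\Q$. Formulas (\ref{basic}) hold. So does Proposition~\ref{lim}, with the same proof, if we choose coordinates that include regular parameters at $z$.

\begin{Th}\label{te2}
Let $X$ be a regular scheme of finite type over $\Z$, with an snc divisor $D$. Then $(x,t)\mapsto x_t$ is a strong deformation retraction of $X^\beth$ onto $\Sk(X,D)$. It satisfies items 1--3 of Theorem~\ref{te1} and commutes with the automorphisms of $(X,D)$. If $X$ is connected, then $X^\beth$ is contractible.
\end{Th}
\proof
For $D=\emptyset$ and connected $X$ the skeleton is one point, so the last claim follows from the first. We have to prove continuity at $(x,t)$ when $z=c(x)$ has characteristic zero. The case $t=1$ follows from the case $t<1$ as in Theorem~\ref{te1}.

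We work in $\M(R_0)$, where $\Spec R_0$ is an affine open set on which all components of $D$ are principal. We take $R=R_0[1/g]$ with $x(g)=1$, and $T_1,\dots,T_r\in R_0$. Let $x_\iota\to x$ along an ultrafilter, and let $f\in R_0$. The homotopy is monotone in $t$, and (\ref{tay}) is continuous in $t$. So it is enough to show that
\begin{equation}\label{two}
x_{t'}(f)\le\lim(x_\iota)_t(f)\le x_t(f)\qquad\hbox{for }0<t'<t<1 .
\end{equation}

For each $\iota$ choose a point $P_\iota$ with seminorm $x_\iota$, and a $t$-close point $P'_\iota$ with $|P'_\iota|(f)=(x_\iota)_t(f)$. Let $\varphi_\iota:R_0\to\oo_{L_\iota}$ and $\varphi'_\iota:R_0\to\oo_{L'_\iota}$ be their homomorphisms, and let $C_\iota$ be their common tilt. In residue characteristic zero, $C_\iota=L_\iota=L'_\iota$. Let $L$ and $L'$ be the metric ultraproducts of the $L_\iota$ and of the $L'_\iota$. They have residue characteristic zero. In the limit we get $\varphi:R\to\oo_L$ and $\varphi':R\to\oo_{L'}$, and $\varphi$ has seminorm $x$.

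{\em The first inequality.} Choose $\chi:R\to\oo_L$ that is $t'$-close to $\varphi$ and has $|\chi(f)|=x_{t'}(f)$. The bounded elements of the ordinary ultraproduct of the $L_\iota$ form a henselian valuation ring with residue field $L$. Since $R$ is \'etale over $\Z[T_1,\dots,T_n]$, the map $\chi$ lifts to this ring, with any prescribed lifts of the $\chi(T_i)$. As $R$ is finitely presented, we obtain maps $\chi_\iota:R\to L_\iota$ with limit $\chi$, for almost all $\iota$. We can arrange that $\chi_\iota(T_i)=\varphi_\iota(T_i)(1+\zeta_{i,\iota})$ with $|\zeta_{i,\iota}|\le t$, for $i\le r$.

On each generator of $R_0$ we have $\lim|\chi_\iota-\varphi_\iota|\le t'<t$. For an equation $s$ of a component of $D$ not passing through $z$, we have $\lim|\varphi_\iota(s)|=1$. Hence, for almost all $\iota$, the map $\chi_\iota$ takes $R_0$ into $\oo_{L_\iota}$ and is $t$-close to $\varphi_\iota$. This gives the first inequality.

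{\em The second inequality.} Let $\gt\subset\oo_L$ and $\gt'\subset\oo_{L'}$ be the ideals of elements of norm at most $t$. The ring $\oo_L$ is obtained from $\prod\oo_{L_\iota}$ by inverting the sequences of limit norm $1$ and killing those of limit norm $0$. So the identifications of the truncated valuation rings give an isomorphism $j:\oo_L/\gt\to\oo_{L'}/\gt'$, which takes $\varphi$ to $\varphi'$.

We say that $a\in\oo_L$ and $a'\in\oo_{L'}$ are {\em matched} if $a=[c]u$ and $a'=[c]u'$, where $c\in\prod\oo_{C_\iota}$ and $u,u'$ are units that correspond under $j$. Every $a$ is matched with some $a'$. Matching is multiplicative, preserves norms, and is compatible with $j$. For $i\le r$, the elements $\varphi(T_i)$ and $\varphi'(T_i)$ are matched, by Definition~\ref{close}.

The element $a'$ is determined by $a$ up to a factor in $1+\gt'$. Indeed, let $[c]u=[c_1]u_1\ne0$. By symmetry we may assume that $c=c_1e$ with $e\in\prod\oo_{C_\iota}$. Then $[e]u=u_1$, so $[e]u'\equiv u_1'$ modulo $\gt'$.

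Fix an integer $N$. Let $V\subset\Spec R_\Q$ be the integral subscheme defined by the kernel of $x$. Consider the functions $T_1,\dots,T_r$ and the $f_m$ with $|m|\le N$. By \cite{Hi} there is a proper birational morphism $Y\to V$, with $Y$ smooth over $\Q$, on which each of these functions is zero or is locally a unit times a monomial in \'etale coordinates. By properness, $\varphi$ lifts to a morphism $\Spec\oo_L\to Y$. Let $y_1,\dots,y_q$ be such coordinates at its centre.

Reduce this point modulo $\gt$ and transport it by $j$. By Hensel's lemma, the result lifts to a point $\varphi'':\Spec\oo_{L'}\to Y$ such that each $\varphi''(y_i)$ is matched with $\varphi(y_i)$. Then $\varphi''(h)$ is matched with $\varphi(h)$ for every function $h$ of our list. We now regard $\varphi''$ as a point of $\Spec R$. It satisfies
$$
\varphi'\equiv\varphi''\pmod{\gt'},\qquad \varphi'(T_i)\in\varphi''(T_i)(1+\gt')\ \ (i\le r),
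$$
and $|\varphi''(f_m)|=x(f_m)$ for $|m|\le N$. So $\varphi'$ is $t$-close to $\varphi''$ over the one field $L'$. By (\ref{tay}),
$$
|\varphi'(f)|\le\max\bigl(x_t(f),\,t^{N+1}\bigr).
$$
Letting $N$ grow proves (\ref{two}).
\eop

\section{Regular models.}

In this section a scheme $X$ and a closed subset $Z$ are of one of two kinds. Either $X$ is of finite type over $\Z$ and $Z$ is arbitrary, or $X$ is of finite type over $\Lambda$ as above and $Z\subset X_0$. For an open set $U\subset X$, we write $\tube Z_U$ for the set of $x\in\tube Z$ whose kernel is a point of $U$. Cohomology means sheaf cohomology.

\begin{prop}\label{tub}
\begin{enumerate}
\item If $X$ is regular and $U$ is dense, the inclusion $\tube Z_U\to\tube Z$ is a homotopy equivalence.
\item For any $X$, the inclusion $Z^\beth\to\tube Z$ induces isomorphisms on cohomology with constant coefficients, and bijections on homotopy classes of maps to any finite polyhedron.
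\end{enumerate}
\end{prop}
\proof
Take $D=\emptyset$. For $0<t<1$ the point $x_t$ has centre $c(x)$, and its kernel is a generic point of $X$. So the homotopy for $0\le t\le1/2$ preserves both sets and ends in $\tube Z_U$. This proves item 1.

Let $\mu(x)$ be the value of $x$ on the ideal of $Z$. For $0<\varepsilon<1$, consider the compact set $K_\varepsilon=\{\mu\le\varepsilon\}$. The positive reals act continuously on $X^\beth$ by $x\mapsto x^s$. Raising $x$ to powers from $1$ up to $\max(1,\log\varepsilon/\log\mu(x))$ retracts $\tube Z$, and every larger $K_{\varepsilon'}$, onto $K_\varepsilon$ by deformation. We have $Z^\beth=\bigcap_\varepsilon K_\varepsilon$. Both functors in item 2 take decreasing intersections of compact Hausdorff spaces to direct limits \cite{MS}. This proves item 2.
\eop

\begin{Th}\label{te3}
Let $K$ be a complete discretely valued field of residue characteristic $p>0$. Let $X$ be regular, proper and flat over $\oo_K$, with special fibre $X_0$. We give the residue field the trivial valuation.
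\begin{enumerate}
\item Suppose that $(X_0)_{\rm red}$ is an snc divisor. Then the Berkovich space $X_K^{\rm an}$ has a canonical strong deformation retraction onto the dual complex $\Delta(X_0)$, whatever the multiplicities of the components.
\item In general, $X_K^{\rm an}$ and $X_0^{\rm an}$ have canonically isomorphic cohomology with constant coefficients. If $X$ is projective, they are homotopy equivalent.
\end{enumerate}
\end{Th}
\proof
Let $\pi$ be a uniformizer. By properness, $X_K^{\rm an}=\{x\in X^\beth:x(\pi)=|\pi|\}$ and $X_0^{\rm an}=X_0^\beth$.

In item 1 take $D=(X_0)_{\rm red}$. Locally $\pi$ is a unit times a monomial in the equations of $D$. So the homotopy of Theorem~\ref{te1} preserves $X_K^{\rm an}$, and it retracts this space onto a section of the cone over $\Delta(D)$.

In item 2 take $U=X_K$, which is dense by flatness. Scaling identifies $\tube{X_0}_U$ with $X_K^{\rm an}\times\R_{>0}$. By Proposition~\ref{tub}, the inclusion $X_K^{\rm an}\to\tube{X_0}$ is a homotopy equivalence, and $X_0^{\rm an}\to\tube{X_0}$ is an isomorphism on cohomology.

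The Berkovich space of a quasi-projective variety, over a field with a possibly trivial real valuation, has the homotopy type of a finite polyhedron \cite[\S14.2]{HL}. So for projective $X$ both $X_0^{\rm an}$ and $\tube{X_0}$ have such a homotopy type. A map between two such spaces that induces bijections on homotopy classes of maps to all finite polyhedra is a homotopy equivalence.
\eop

Over fields, the next statement goes back to Stepanov \cite{St} and Thuillier \cite{Th}.

\begin{cons}\label{dual}
Let $X$ be reduced, and let $f:Y\to X$ be proper and birational with $Y$ regular. The homotopy type of $\tube{f^{-1}Z}$ does not depend on $Y$. If $E=f^{-1}Z$ is an snc divisor, it is the homotopy type of $\Delta(E)$.
\end{cons}
\proof
Let $U$ be a dense open set over which $f$ is an isomorphism. The map $\tube{f^{-1}Z}_{f^{-1}U}\to\tube Z_U$ is bijective by the valuative criterion, and it is closed because $Y^\beth$ is compact. So it is a homeomorphism. Two choices of $Y$ have a common $U$, and the first claim follows from Proposition~\ref{tub}. For $D=E$, the homotopy retracts $\tube E_{Y\setminus E}$ onto $\Delta(E)\times\R_{>0}$.
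\eop

\section{Reciprocity laws around points.}

\subsection{The link of a regular point.}

Fix $0<\varepsilon<1$. The {\em link} of a Noetherian local ring $(\Lambda,\gm)$ is the compact space
$$
\Lk(\Lambda)=\{x\in\M(\Lambda):x(\gm)=\varepsilon\}.
$$
It does not change under completion.

\begin{Th}\label{te4}
Let $\Lambda$ be a regular local ring of positive dimension and of residue characteristic $p>0$. Then $\Lk(\Lambda)$ and $\tube\gm$ are contractible.
\end{Th}
\proof
We may assume that $\Lambda$ is complete. Take $X=\Spec\Lambda$ and $D=\emptyset$. By (\ref{basic}), the homotopy for $t\le\varepsilon$ preserves $\Lk(\Lambda)$ and $K_\varepsilon=\{x(\gm)\le\varepsilon\}$.

Let $x\in K_\varepsilon$ and $f\ne0$. Since $x_\varepsilon(\gm)\le\varepsilon$, we have $x_\varepsilon(f)\le\varepsilon^{\ord f}$. Step 1 of the proof of Proposition~\ref{lim} applies with $t=\varepsilon$, because now $\gp=0$. So (\ref{order}) gives equality. Thus $x_\varepsilon$ is the same point for all $x$. Finally, $\tube\gm$ retracts onto $K_\varepsilon$ by scaling.
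\eop

\begin{nt}{\em
Let $\Lambda$ be a complete regular local ring that is flat and local over $\oo_K$. Its Berkovich generic fibre is $\{x\in\tube\gm:x(\pi)=|\pi|\}$. By Proposition~\ref{tub} and scaling it is homotopy equivalent to $\tube\gm$, so it is contractible. For example, Lubin--Tate deformation spaces are contractible at every finite level, since their rings are regular \cite{Dr}.}
\end{nt}

\subsection{The complex of reciprocity laws.}

Let $\Lambda$ be a complete Noetherian local domain of dimension $n\ge2$, with residue field $k$ of characteristic $p$. Let $B$ be a non-empty proper closed subset of $\Spec\Lambda$, and let $\Lk(B)$ be the link of its local ring.

Suppose that we are given a {\em resolution} of $(\Lambda,B)$. By this we mean a proper birational morphism $f:Y\to\Spec\Lambda$ with the following properties. The scheme $Y$ is regular, $f$ is an isomorphism outside $B$, the set $D=f^{-1}B$ is an snc divisor, and $E=f^{-1}(\gm)$ is a union of components of $D$. Let $D'$ be the union of the other components.

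Let $\cc_j$ be the free abelian group on the strata of codimension $j$ that lie in $E$. We order the components of $D$ and give $\cc_\bullet$ the simplicial differential $\partial$. Thus $\cc_j$ is the group of $(j-1)$-chains of the pair $(\Delta(D),\Delta(D'))$. The generators of $\cc_n$ are the points $y$ where $n$ components meet. The generators of $\cc_{n-1}$ are proper curves over $k$.

Functions $g_1,\dots,g_n$ that are invertible outside $D$ give the chain
$$
\nu(g_1,\dots,g_n)=\sum_y\,[\kappa(y):k]\;\nu_y(g_1,\dots,g_n)\cdot y\ \in\ \cc_n .
$$
The equation $\partial\nu=0$ is the reciprocity law along each of these curves. Indeed, expand the determinants along the row that varies on the curve. The coefficient of the curve in $\partial\nu$ becomes, up to sign, the degree of a principal divisor on it. So $H_n(\cc_\bullet)$ is the group of all integer weights on the points $y$ that obey these laws. The lower homology groups measure the relations among the laws.

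\begin{Th}\label{te5}
Let $G$ be an abelian group.
\begin{enumerate}
\item For every resolution,
$$H^j(\Hom(\cc_\bullet,G))\cong H^{j-1}_c(\Lk(\Lambda)\setminus\Lk(B),\,G).$$
In particular, these groups and $H_n(\cc_\bullet)$ do not depend on the resolution.
\item If $\Lambda$ is regular, then
$$H^j(\Hom(\cc_\bullet,G))\cong\widetilde H^{j-2}(\Lk(B),\,G),$$
where $\widetilde H^{-1}(\emptyset,G)=G$.
\item If $\Lambda$ is regular and $B=\{\gm\}$, then $\Delta(E)$ is contractible, and the sequence
$$0\to\cc_n\to\cc_{n-1}\to\dots\to\cc_1\to\Z\to0$$
is exact. In particular, the reciprocity laws on $E$ have no non-zero solution.
\end{enumerate}
\end{Th}
\proof
Let $e$ denote a local equation of $E$. Put $Q=\{x\in Y^\beth:x(e)=\varepsilon\}$ and $Q_\infty=Q\cap D^\beth$. These sets are compact.

The morphism $f$ identifies $\tube E_{Y\setminus D}$ with $\tube\gm_{\Spec\Lambda\setminus B}$, as in Corollary~\ref{dual}. Both $Q\setminus Q_\infty$ and $\Lk(\Lambda)\setminus\Lk(B)$ are sections of the scaling action on this space. So they are homeomorphic.

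The homotopy of Theorem~\ref{te1} for $(Y,D)$ preserves $Q$ and $Q_\infty$. It retracts this pair onto its intersection $(\Sigma,\Sigma_\infty)$ with the skeleton. By Section~\ref{sk}, radial projection identifies $\Sigma\setminus\Sigma_\infty$ with $\Delta(D)\setminus\Delta(D')$. Therefore
$$
H^*_c(Q\setminus Q_\infty,G)=H^*(Q,Q_\infty;G)=H^*(\Sigma,\Sigma_\infty;G)=H^*(\Delta(D),\Delta(D');G).
$$
This gives the formula in item 1. The claim about $H_n$ follows, because $H_n(\cc_\bullet)$ is the $\Z$-dual of $H^n(\Hom(\cc_\bullet,\Z))$.

Item 2 follows from Theorem~\ref{te4} and the exact sequence of the pair $(\Lk(\Lambda),\Lk(B))$. In item 3, Corollary~\ref{dual} shows that $\Delta(E)$ is homotopy equivalent to $\tube\gm$. This space is contractible by Theorem~\ref{te4}, and the displayed sequence is the augmented chain complex of $\Delta(E)$.
\eop

\begin{nt}{\em
Let $n=2$, let $\Lambda$ be regular, and let $B$ be a curve with $m$ branches. Then $\Lk(B)$ consists of $m$ points, and the solutions form a free group of rank $m-1$. The single relation among the $m$ branches is the reciprocity law around a point from \cite{Os}. Item 2 is the corresponding statement in all dimensions and for any ramification. We have assumed that a resolution is given, and we prove nothing about its existence.}
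\end{nt}

\end{document}
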